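\documentclass{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,tikz}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{mainthm}{Theorem~\ref{thm:main}}
\newtheorem*{sideprop}{Proposition~\ref{prop:needed}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\title{Arc diagrams on spines, one crossing at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{link diagram, spine, arc diagram, Exchange move}
\subjclass[2020]{57K10, 57M15}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Brand, Burton, Dancso, He, Jackson and Licata that Finger, Vertex and Exchange moves connect all crossingless diagrams of a link on a trivalent spine. The proof follows a single crossing through a sequence of moves and cancels its creation against its removal. We also show that the Exchange move cannot be dropped from the theorem.
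\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A link drawn without crossings on a plane is trivial, but every link can be drawn without crossings on a book with three pages. Presentations of links in books were studied by Cromwell \cite{Cromwell} and by Dynnikov \cite{Dynnikov}, who found a complete set of moves for three pages. Brand, Burton, Dancso, He, Jackson and Licata \cite{BBDHJL} replaced the book by an arbitrary trivalent spine of a 3-manifold. Our purpose is to give a simpler proof of their main result.

\begin{mainthm}
If two crossingless diagrams on a trivalent spine represent isotopic links, then they are connected by Finger, Vertex and Exchange moves and spinal isotopy.
\end{mainthm}

The proof in \cite{BBDHJL}, the only one we know of, removes all the crossings of each diagram by pushing them along the link. Removing one crossing alters the routes of the others, so the choices are recorded in ordered forests. Five lemmas on these forests and a further induction show that the choices do not matter. Invariance under each Reidemeister move is then checked.

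We remove just one crossing, and we push it along an arbitrary arc in its face. A single lemma shows that the arc does not matter. The arc can therefore be chosen to avoid any other move, and this lets us erase the crossing from an entire sequence of moves. We never have to compare two orders of removal. The only outside tools are general position and the classical Reidemeister theorem; no result of \cite{BBDHJL} is assumed.

Several ingredients have earlier sources. Moves for diagrams with crossings on spines go back to Turaev \cite{Turaev}. Proposition~\ref{prop:generic} is a form of \cite[Theorem~3.2]{BBDHJL}, which Petronio \cite{Petronio} reproved in detail. The moves C and S below, and the redundancy of S, are taken from Petronio's paper. Storing a crossing on two pages is Dynnikov's device, and pushing crossings onto a singular edge appears in \cite{BBDHJL} and \cite{Ito}. The last step of Lemma~\ref{lem:tether} is the usual surgery on arcs, as in \cite{Hatcher}, and the word \emph{tether} is borrowed from \cite{HV}.

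The Exchange move enters our proof exactly once. Segerman suggested that it might be avoidable \cite[Question~4.5]{BBDHJL}. A final section, independent of the proof, shows that in general it is not.

\begin{sideprop}
On the three-page book in $S^3$, there are two crossingless diagrams of the three-component unlink that cannot be connected by Finger and Vertex moves and spinal isotopy.
\end{sideprop}

\section{Definitions}

We work piecewise linearly in a compact, connected, oriented 3-manifold $M$.

\begin{definition}
A \emph{trivalent spine} of $M$ is a compact polyhedron $\Sigma\subset M$ with the following properties.
\begin{enumerate}
\item Locally, $\Sigma$ is a disc, three half-discs with a common diameter, or the cone on the 1-skeleton of a tetrahedron. The components of the corresponding strata are its \emph{faces}, \emph{edges} and \emph{vertices}.
\item For some manifold $N$ obtained by deleting finitely many open balls from $M$, we have $N-\Sigma\cong\partial N\times[0,1)$.
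\item There is at least one edge.
\end{enumerate}
\end{definition}

Since $\Sigma$ is connected, every face is adjacent to an edge. Faces need not be discs and may be one-sided.

Links and their isotopies can be pushed off the deleted balls, and then into a regular neighbourhood of $\Sigma$ by the product structure. We therefore take $N$ to be such a neighbourhood, with its standard projection $\rho\colon N\to\Sigma$. The fibre of $\rho$ over a point of a face, a point of an edge or a vertex is a star with two, three or four \emph{prongs}, one in each local complementary region of $\Sigma$.

\begin{definition}
A \emph{diagram} is the projection of a link, assumed to miss the vertices, to meet the edges transversely at distinct points, and to have no singularities other than transverse double points in faces. At each of these \emph{crossings} we record which strand passes on which side of the face. An \emph{arc diagram} is a diagram with no crossings. A \emph{spinal isotopy} is an ambient isotopy of $\Sigma$, applied to a diagram.
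\end{definition}

A link with crossingless projection slides along the fibres onto its projection, so an arc diagram is simply a link lying in $\Sigma$. We use spinal isotopies freely, often without mention.

The three half-discs along a short segment of an edge are its \emph{pages}. When working in a page $P$, we call one side of $P$ the upper side. This side faces a page $P^+$, and the lower side faces a page $P^-$. A strand in $P$ \emph{rises} if it continues into $P^+$ and \emph{falls} if it continues into $P^-$. The same local choice distinguishes the overstrand from the understrand at a crossing. All our moves and constructions are symmetric under reversing this choice.

\section{Moves on diagrams}

The \emph{arc moves} are specified by pictures in \cite[Figure~3]{BBDHJL}. We use the following descriptions in words. Every move includes its inverse, and no strands other than those mentioned enter the region where it takes place.

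\begin{itemize}
\item[(F)] \emph{Finger move.} Push a short arc in one page over the edge into either of the other pages.
\item[(F$'$)] \emph{Finger moves FL and FR.} Where a strand passes from one page to another, pull its two halves apart along the edge, in either direction, and reconnect them by a short arc in the third page.
\item[(V)] \emph{Vertex move.} Each local complementary region at a vertex is bounded by a disc in $\Sigma$. Move an arc in this disc across the vertex, so that it crosses two edges instead of one.
\item[(E)] \emph{Exchange move.} A rectangle in a face has two opposite sides on edges, and these sides are joined by two parallel strands. One strand rises at both ends and the other falls at both ends. Interchange the two strands.
\end{itemize}

Two auxiliary moves involve a crossing. In both, two strands cross in a page and then run to the edge, cutting off an empty triangle.

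\begin{itemize}
\item[(C)] If the overstrand rises and the understrand falls, interchange their points on the edge, removing the crossing.
\item[(S)] If both strands continue into the same page, slide the crossing over the edge into that page.
\end{itemize}

All these moves preserve the isotopy class of the link. Up to spinal isotopy, each is performed in a small regular neighbourhood of a vertex, of a point of an edge, or (for E) of an arc running across a face. We call this neighbourhood its \emph{support}.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=.65,thick]
\foreach \s in {0,5,10}{\draw[gray,thin] (\s-1.2,0)--(\s+1.2,0) (\s-1.2,2)--(\s+1.2,2);}
\draw (-.5,-.7)--(-.5,2.7) (.5,0)--(.5,2);
\draw[dashed] (.5,0)--(.5,-.7) (.5,2)--(.5,2.7);
\draw (5.5,0)--(4.5,2); \fill[white] (5,1) circle (.25);
\draw (4.5,-.7)--(4.5,0)--(5.5,2)--(5.5,2.7);
\draw[dashed] (5.5,0)--(5.5,-.7) (4.5,2)--(4.5,2.7);
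\draw (10.5,-.7)--(10.5,2.7) (9.5,0)--(9.5,2);
\draw[dashed] (9.5,0)--(9.5,-.7) (9.5,2)--(9.5,2.7);
\draw[->,thin] (3.2,1)--node[above]{C}(1.8,1);
\draw[->,thin] (6.8,1)--node[above]{C}(8.2,1);
\end{tikzpicture}
\caption{A C move at either end of a rectangle. The two results differ by an Exchange move. Beyond the grey edges, solid strands lie in upper pages and dashed strands in lower pages.}
\label{fig:exchange}
\end{figure}

\begin{proposition}\label{prop:generic}
Diagrams of isotopic links are connected by Finger, Vertex, C and S moves, Reidemeister moves inside faces, and spinal isotopy.
\end{proposition}

\begin{proof}
Let $W$ be the preimage under $\rho$ of the edges and vertices. Over a segment of an edge, $W$ consists of three \emph{walls}, one between each pair of pages. A link crosses the wall between two pages where its diagram passes from one of these pages to the other. The walls meet in threes along \emph{seams}, which are the edges of $\Sigma$ and the prongs over its vertices.

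Represent the two diagrams by links missing the seams, and put an isotopy $L_t$ between them in general position. For all but finitely many $t$, the link $L_t$ misses the seams, is transverse to the walls, and meets them in points with distinct projections. At each remaining time exactly one of the following happens.
\begin{enumerate}
\item The link touches a wall, gaining or losing two intersection points. This is an F move.
\item The link passes through an interior point of a seam, trading a point on one wall for a point on each of the other two. This is F$'$ if the seam is an edge, and V if it is a prong.
\item The projections of two points of $L_t\cap W$ pass each other on an edge. A crossing then appears or disappears in each page containing both strands. If the points lie on different walls, there is one such page. The strand on its upper side rises and the other falls, so this is a C move. If they lie on the same wall, there are two such pages. The change is then an S move, combined with a Reidemeister II move if both crossings appear or both disappear.
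\end{enumerate}
Between these times, the diagram changes near the edges only by spinal isotopy. What remains is an isotopy of tangles in the interval bundles over the faces. By the classical Reidemeister theorem \cite{Reidemeister}, applied in local trivialisations, it changes the diagram by Reidemeister moves and isotopy in the faces.
\end{proof}

\section{Arc diagrams of isotopic links}

\begin{definition}
We call diagrams $D$ and $D'$, possibly with crossings, \emph{arc-equivalent} and write $D\sim D'$ if arc moves and spinal isotopies take one to the other.
\end{definition}

\begin{theorem}[{\cite[Theorem~4.4]{BBDHJL}}]\label{thm:main}
If arc diagrams $A$ and $A'$ on a trivalent spine of $M$ represent isotopic links, then $A\sim A'$.
\end{theorem}

\subsection{Tethers}

A crossing has four \emph{legs}, separated by four \emph{corners}.

\begin{definition}
A \emph{tether} for a crossing $x$ of a diagram $D$ is an embedded arc $\gamma$ that leaves $x$ through a corner and runs within the face to a point of an edge not on $D$. Its interior is transverse to $D$ and avoids the crossings. Writing $P$ for the page in which $\gamma$ ends, we assign one of the pages $P^\pm$, arbitrarily, to each point where the interior of $\gamma$ meets $D$.
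\end{definition}

Every crossing has a tether. To \emph{clear $x$ along $\gamma$}, choose an upper side of the face along $\gamma$ and do the following in a thin neighbourhood of $\gamma$.
\begin{enumerate}
\item[(a)] Push each strand crossing $\gamma$ along $\gamma$ and over the edge into its assigned page, starting with the strand nearest the edge. These F moves produce nested fingers.
\item[(b)] Push a finger from each of the two legs beside $\gamma$ along its own side of $\gamma$ and over the edge, the overstrand into $P^+$ and the understrand into $P^-$. After these two F moves, $\gamma$ lies in an empty triangle.
\item[(c)] Remove $x$ by the C move on this triangle.
\end{enumerate}

Call the result $D_\gamma$. It has one crossing fewer than $D$; in particular, repeating the construction gives an arc diagram of any link.

We need an explicit description of the effect of (b) and (c). Suppose that $\gamma$ leaves $x$ heading north, as in Figure~\ref{fig:clear}. The crossing is deleted, and its legs NW, SW, SE, NE are led alongside $\gamma$ to consecutive points $1,2,3,4$ of the edge. Short arcs join $1$ to $3$ and $2$ to $4$. The arc belonging to the overstrand lies in $P^+$, and the other lies in $P^-$.

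\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=.8,thick,font=\scriptsize]
\draw[gray,thin] (-2,2)--(2,2) (5,2)--(9,2);
\draw (-1,-1) node[left]{SW}--(1,1) node[right]{NE};
\fill[white] (0,0) circle (.2);
\draw (-1,1) node[left]{NW}--(1,-1) node[right]{SE};
\draw[dotted] (0,0)--node[right,near end]{$\gamma$}(0,2);
\draw[->,thin] (2.7,.4)--(4,.4);
\draw (5.4,1) node[left]{NW}--(5.8,1)--(5.8,2) arc(180:0:.8)--(7.4,0)--(8,-1) node[right]{SE};
\draw (6,-1) node[left]{SW}--(6.6,0)--(6.6,2) (8.2,2)--(8.2,1)--(8.6,1) node[right]{NE};
\draw[dashed] (6.6,2) arc(180:0:.8);
\foreach \i in {1,2,3,4}{\node at (5.2+.8*\i,1.75) {\i};}
\end{tikzpicture}
\caption{Clearing a crossing along a tether.}
\label{fig:clear}
\end{figure}

\subsection{Independence of the tether}

\begin{lemma}[Tether Lemma]\label{lem:tether}
Let $x$ be a crossing of $D$. Then $D_\gamma\sim D_\delta$ for all tethers $\gamma$ and $\delta$ for $x$. Moreover, if a C move removes $x$ from $D$ to give $D'$, then $D_\gamma\sim D'$.
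\end{lemma}

\begin{proof}
\emph{Case 1: The tethers meet only at $x$ and leave through opposite corners.} Perform (a) and (b) along both tethers. A neighbourhood of the two resulting triangles is a rectangle in which the overstrand rises at both ends and the understrand falls at both ends. Applying C at one end or at the other gives two diagrams that differ by an Exchange move (Figure~\ref{fig:exchange}). After applying C at the end of $\gamma$, we can withdraw the fingers along $\delta$ to obtain $D_\gamma$. The other diagram likewise gives $D_\delta$.

\smallskip
\emph{Case 2: The tethers meet only at $x$.} It suffices to show that the start of $\gamma$ can be turned into an adjacent corner without changing the class of $D_\gamma$. Indeed, turning it away from $\delta$ at most twice leads to Case 1.

By symmetry, suppose that $\gamma$ leaves to the north, and let $\gamma'$ leave to the east, cross the NE leg at once, and then follow $\gamma$. Assign $P^+$ to the new intersection if this leg belongs to the overstrand, and $P^-$ otherwise. In $D_{\gamma'}$, the legs NE, NW, SW, SE are led to $1,2,3,4$, and the new finger meets the edge at points $0$ and $5$ on either side of these. The strand from SW thus visits $3,1,0,5$ in order. Its arcs from $3$ to $1$ and from $0$ to $5$ lie in the same page, and its arc from $1$ to $0$ cuts an empty half-disc off $P$. Remove this arc by an F move. Now NW, SW, SE, NE are led to $2,3,4,5$, with $2$ joined to $4$ and $3$ joined to $5$. This is $D_\gamma$.

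\smallskip
\emph{Case 3: The general case.} After a small perturbation, the tethers have distinct ends and cross at $n$ points away from $D$. We induct on $n$, starting from Case 2. If $n>0$, follow $\gamma$ from $x$ until it first meets $\delta$, and then follow $\delta$ to the edge. Push this path slightly towards the inside of its turn, keeping $x$ fixed. With any assignment of pages, it becomes a tether $\varepsilon$ that meets $\delta$ only at $x$ and crosses $\gamma$ fewer than $n$ times. Hence $D_\gamma\sim D_\varepsilon\sim D_\delta$.

\smallskip
For the last assertion, we may now take $\gamma$ inside the triangle of the C move. Call the vertices of the triangle on the edge $0$ and $5$. In $D_\gamma$, arcs in $P$ join $0$ to $1$ and $4$ to $5$. Removing them by two F moves leaves $D'$.
\end{proof}

\subsection{Reidemeister moves}

\begin{lemma}\label{lem:local}
The S move and the three Reidemeister moves are composites of Finger and C moves.
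\end{lemma}

\begin{proof}
\emph{The S move.} We may suppose that both strands rise from $P$, the overstrand at the point $a$. Apply F$'$ to the understrand so that it falls at a point $b$ and enters $P^+$ at a point $c$, with the points in the order $a,b,c$. A C move in $P$ removes the crossing and changes the order to $b,a,c$. An inverse C move in $P^+$ creates the required crossing there and changes the order to $b,c,a$. Finally, merge $b$ and $c$ by F$'$.

\smallskip
\emph{Reidemeister I.} Clear the crossing along a tether that leaves through the corner opposite the loop and does not return to the kink. The strand now visits $1,3,2,4$, using one short arc in each page. Two F$'$ moves remove the arcs in $P$ and $P^+$, in that order, and an F move removes the arc in $P^-$. Withdrawing the fingers along the tether leaves the diagram without the kink.

\smallskip
\emph{Reidemeister II and III.} Here two diagrams differ in a disc $\Delta$ by an isotopy of a strand $s$ that passes over the others. We move $s$ onto a page of its own. Join $\partial\Delta$ to an edge by an arc outside $\Delta$, and in both diagrams push all strands off this arc as in (a). A neighbourhood of $\Delta$ and the arc is a half-disc $P$ containing only the strands of the move. Take the adjoining pages $P^\pm$ small enough to be empty, and identify both with one half-disc $Q$.

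Choose a generic isotopy of the disc $P\cup Q$, fixed on its boundary, that carries $\Delta$ into $Q$. Apply it to each diagram, drawing the parts of $s$ that lie in $Q$ on $P^+$, and those of the other strands on $P^-$. The diagram changes by F when a strand touches the edge, by C when a crossing on $s$ passes the edge, and by S when any other crossing does. At the end, the two diagrams differ by a spinal isotopy of $s$ in $P^+$.
\end{proof}

\subsection{Cancelling a crossing}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:generic} and Lemma~\ref{lem:local}, there is a sequence
\[
A=D^0,\ D^1,\ \dots,\ D^m=A'
\]
in which each step is an arc move, a spinal isotopy or a C move. Choose one with the fewest C moves, and suppose that it has at least one. Only C moves create or remove crossings. Thus some crossing $x$ is created by a C move $D^{i-1}\to D^i$, persists through $D^i,\dots,D^j$, and is removed by a C move $D^j\to D^{j+1}$.

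For $i\le k\le j$, let $\mathcal D^k$ be the arc-equivalence class obtained by clearing $x$, and no other crossing, from $D^k$. By the Tether Lemma this class is well defined, and
\[
D^{i-1}\in\mathcal D^i,\qquad D^{j+1}\in\mathcal D^j.
\]

Consider a step $D^k\to D^{k+1}$ with $i\le k<j$. If it is a spinal isotopy, it carries a tether along with it, so $\mathcal D^k=\mathcal D^{k+1}$. Otherwise it is a move whose support misses $x$. Then $x$ has a tether $\gamma$ missing the support: head for an edge, and if the support is in the way, follow its frontier to an edge instead. Clearing along $\gamma$ does not affect the support, so the same move takes $D^k_\gamma\in\mathcal D^k$ to $D^{k+1}_\gamma\in\mathcal D^{k+1}$.

We can therefore pass from $D^{i-1}$ to $D^{j+1}$ through the classes $\mathcal D^i,\dots,\mathcal D^j$, using arc-equivalences and one copy of each move between $D^i$ and $D^j$. The new sequence has two fewer C moves, a contradiction. Hence $A\sim A'$.
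\end{proof}

\begin{remark}
It is a convention in \cite{BBDHJL} that every component of a diagram meets an edge. We have not needed this, but if $A$ and $A'$ obey it, then so can all the arc diagrams between them. While a component $K$ lies inside a face, attach it by pushing a finger along an arc from $K$ to an edge, after first performing (a) on that arc. To switch between disjoint arcs while keeping $K$ attached, push out the second finger before withdrawing the first. The surgery in Case 3 handles intersecting arcs, and as above the arc can be chosen to avoid any given move. No other component becomes detached, so the components can be treated in turn.
\end{remark}

\section{The need for the Exchange move}

The three-page book is the spine of $S^3$ formed by three discs $P,P^+,P^-$ with a common boundary. It has no vertices. The parity used below is a mod 2 form of the invariant of doodles due to Fenn and Taylor \cite{FT}.

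\begin{proposition}\label{prop:needed}
On the three-page book in $S^3$, there are two arc diagrams of the three-component unlink that cannot be connected by Finger and Vertex moves and spinal isotopy.
\end{proposition}

\begin{proof}
Let $\pi$ fold the book onto a sphere by identifying $P^+$ with $P^-$. It takes a generic arc diagram to an ordinary diagram of the same link, with the strands from $P^+$ on top. Every ordinary diagram arises in this way. To see this, join small discs around its crossings by thin bands to form one disc. Draw the overpasses on $P^+$, the other strands in this disc on $P^-$, and everything else on $P$.

Given an arc diagram with components $K_1,K_2,K_3$, colour the complement of $\pi(K_3)$ like a chessboard. Let $\mu$ be the parity of the number of crossings between $\pi(K_1)$ and $\pi(K_2)$ in black regions. These two curves cross an even number of times, so $\mu$ is independent of the colouring. During a generic homotopy, their crossings appear and disappear in pairs of one colour, and a crossing changes colour only when $\pi(K_3)$ passes through it. Thus $\mu$ can change only when all three curves have a common point.

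Finger moves and spinal isotopies are motions within the book that keep the components disjoint. Since $\pi$ is at most two-to-one, they preserve $\mu$. Three disjoint circles have $\mu=0$. The three circles of a Venn diagram, stacked at different heights, have $\mu=1$. Both diagrams represent the unlink.
\end{proof}

\begin{question}
Is the Exchange move also needed on every special spine?
\end{question}

\end{document}
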